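\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\newcommand \al{\alpha}
\newcommand \Aut{\operatorname{Aut}}
\newcommand \bs{\backslash}
\newcommand \CC{\mathcal{C}}
\newcommand \CO{\mathcal{O}}
\newcommand \diag{\operatorname{diag}}
\newcommand \F{{\mathbb F}}
\newcommand \Ga{\Gamma}
\newcommand \ga{\gamma}
\newcommand \GL{\operatorname{GL}}
\newcommand \la{\lambda}
\newcommand \La{\Lambda}
\newcommand \Om{\Omega}
\newcommand \Q{{\mathbb Q}}
\newcommand \R{{\mathbb R}}
\newcommand \Sieg{\mathfrak S}
\newcommand \SL{\operatorname{SL}}
\newcommand \SO{\operatorname{SO}}
\newcommand \vol{\operatorname{vol}}
\newcommand \Z{{\mathbb Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
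\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\pagestyle{myheadings} \markright{Prime geodesics for SL(3)}

\title{The Prime Geodesic Theorem for $\SL_3(\Z)$\\ by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We give a short proof of the two-variable Prime Geodesic Theorem for $\SL_3(\Z)$ and its subgroups of finite index, without a trace formula.
The main term stated by Deitmar, Gon and Spilioti has to be corrected: their class number sum is asymptotic to $(T_1T_2)^2/24$.

\tableofcontents

\newpage
\section*{Introduction}

Deitmar, Gon and Spilioti \cite{DGS} use Arthur's trace formula to count the closed geodesics which belong to the split Cartan subgroup, for congruence subgroups of $\SL_3(\Z)$.
Their work follows \cite{Deitmar} on cocompact groups and \cite{DH} on split rank one.
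Here we solve the same counting problem by integrating a lattice point count over $\Ga\bs\SL_3(\R)$.

In terms of class numbers the result reads as follows.
Let $\CO$ run through the totally real cubic orders, one from each isomorphism class, and write $R(\CO)$ for the regulator.
The class number $h(\CO)$ is the number of lattices in $F=\CO\otimes\Q$ with multiplier ring $\CO$, taken modulo $F^\times$.
This is the multiplicity with which $\CO$ occurs as a centralizer, which is how $h(\CO)$ is used in \cite{DGS}.
If a unit $\la$ has the conjugates $t_1,t_2,t_3$, with $|t_1|\ge|t_2|\ge|t_3|$, put
$$
\al_1(\la)=\frac{|t_1t_3|}{t_2^2},\qquad \al_2(\la)=\frac{t_2^2}{t_3^2}.
$$

{\bf Theorem.} (Prime Geodesic Theorem for $\SL_3(\Z)$)
The sum
$$
\vartheta(T_1,T_2)=\sum_{\CO}\ \sum_{\substack{\la\in\CO^\times/\pm1\\ 1<\al_1(\la)\le T_1\\ 1<\al_2(\la)\le T_2}}R(\CO)\,h(\CO)
$$
satisfies
$$
\vartheta(T_1,T_2)\ \sim\ \frac1{24}\,(T_1T_2)^2
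$$
when $T_1$ and $T_2$ tend to infinity independently.

\medskip
In \cite{DGS} the right hand side is given as $\frac{16}{\sqrt3}T_1T_2$.
\emph{In that form the statement is false}, and it is the corrected form that we prove, for the same sum and the same range of $T_1,T_2$.
The exponent is explained by the factor $a_\ga^{-\rho}=(\al_1\al_2)^{-1}$, which is present in Proposition 3.3 of \cite{DGS} but missing from the Dirichlet series in the proof of Theorem 4.5 there.
(We refer to the arXiv text throughout.)
As a check, Proposition \ref{check} rules out linear growth by an elementary argument which does not depend on the convention for $h(\CO)$.
The geometric version, for all subgroups of finite index, is Theorem \ref{PGT}.

Counting closed geodesics by mixing and a closing lemma is the method of Margulis \cite{Margulis}, and we count lattice points by the smoothing argument of \cite{DRS,EM}.
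The closest earlier work is that of Dang and Li, who reduce the counting of periodic tori to lattice point counting, for cocompact groups in \cite{DL2} and for subgroups of $\SL_d(\Z)$, with balls as counting regions, in the preprint \cite{DL1}.
They use Hopf coordinates and the effective angular distribution of lattice points. In the non-cocompact case they truncate at a growing height and add a separate proof that no mass escapes.

We need none of this, for the following reason.
At a point $g$ of a Siegel set, the smoothed lattice point count has an error of the form (power saving)\,$\times\,m(g)$, where $m(g)$ is at most a constant times the reciprocal of the Haar density.
The matrices to be counted have irreducible characteristic polynomial, so they only contribute up to a height polynomial in $T_1T_2$.
Integrating the error therefore costs just two logarithms.
Cutting off a cusp by irreducibility is a familiar device from the geometry of numbers, see \cite{Bhargava}.

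Besides textbook facts (integration formulas, Siegel sets, strong approximation), the one result we quote is Moore's ergodicity theorem.

\section{The group SL(3)}
\subsection*{Measures}
Let $G=\SL_3(\R)$ and $K=\SO(3)$.
The diagonal subgroup is $H=MA$, where $A$ consists of the matrices with positive diagonal entries and $M$ of the four matrices with diagonal entries $\pm1$.
For $t=\diag(t_1,t_2,t_3)\in H$ we define $\al_1(t),\al_2(t)$ by the formulas of the introduction. Then
\begin{equation}\label{coord}
|t_1|=\al_1^{2/3}\al_2^{1/2},\qquad |t_2|=\al_1^{-1/3},\qquad |t_3|=\al_1^{-1/3}\al_2^{-1/2}.
\end{equation}
We equip $H$ with the Haar measure which on each of the four components is
\begin{equation}\label{dt}
dt=\frac14\,d\log|t_1|\;d\log|t_2|=\frac1{24}\,\frac{d\al_1\,d\al_2}{\al_1\al_2}.
\end{equation}
Fix a subgroup $\Ga$ of finite index in $\Ga_1=\SL_3(\Z)$, and scale the Haar measure of $G$ so that $X=\Ga\bs G$ has volume $1$.
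The space $G/H$ carries the quotient measure.

With $\norm\cdot$ the Euclidean operator norm, put $\kappa(s)=\norm s\norm{s^{-1}}$ and
$$
B(P,Q)=\{s\in G:\norm s\le P,\ \norm{s^{-1}}\le Q\}.
$$
Write $s\in KaK$ with $a\in A$ and $a_1\ge a_2\ge a_3$.
In these coordinates the Haar density is a constant times $\prod_{i<j}(a_i/a_j-a_j/a_i)\le(a_1/a_3)^2$, see \cite[Chapter V]{Knapp}.
Integrating over $a_1=\norm s\in[1,P]$ and $a_3^{-1}=\norm{s^{-1}}\in[1,Q]$ gives
\begin{equation}\label{ball}
\vol B(P,Q)\ll(PQ)^2,\qquad \int_{B(P,Q)}\kappa(s)^{-1/4}\,ds\ll(PQ)^{7/4}.
\end{equation}

\subsection*{Matrix coefficients}
Moore's theorem \cite{Moore} says that, in a unitary representation of $G$, a vector fixed by a non-compact closed subgroup is fixed by $G$.
From it one gets the following well-known estimate. The argument is that of Howe and Tan \cite[Chapter V]{HT}, and we include it because it is short.

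Let $E_{ij}$ be the matrix units and $Z=E_{13}-E_{31}$.
For a smooth vector $v$ of a unitary representation $\pi$ put $\norm v_1=\norm v+\max_{k\in K}\norm{\pi(Z)\pi(k)v}$.

\begin{lemma}\label{decay}
If $\pi$ has no non-zero $G$-fixed vector, then for smooth $v,w$ and all $s\in G$,
$$
|\ip{\pi(s)v,w}|\ll\kappa(s)^{-1/4}\norm v_1\norm w_1.
$$
\end{lemma}

\begin{proof}
As $\norm\cdot_1$ is $K$-invariant, we may take $s\in A$ with $\kappa=\kappa(s)=s_1/s_3$.
Let $\Pi$ be the projection valued spectral measure of the restriction of $\pi$ to the group $\{1+xE_{12}+yE_{32}\}\cong\R^2$.
It lives on the dual plane, with coordinates $(\xi,\eta)$, and $\Pi(\{0\})=0$ by Moore's theorem.
The elements $k_\theta=\exp(\theta Z)$ and $s$ normalize this group.
On the dual plane $k_\theta$ acts as a rotation by $\pm\theta$, and $s$ multiplies slopes $\eta/\xi$ by $\kappa$.
So $s$ maps the complement of the sector $E=\{|\eta|\le\kappa^{-1/2}|\xi|\}$ into the sector $E'=\{|\xi|\le\kappa^{-1/2}|\eta|\}$.
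Splitting $v=\Pi(E)v+\Pi(E^c)v$, we obtain
$$
|\ip{\pi(s)v,w}|\le\norm{\Pi(E)v}\norm w+\norm v\norm{\Pi(E')w}.
$$
A non-zero point is rotated into $E$ by a set of angles of measure at most $4\kappa^{-1/2}$.
Hence $f(\theta)=\Pi(E)\pi(k_\theta)v$ satisfies
$$
\norm{f(0)}^2\ll\int_0^{2\pi}\big(\norm{f(\theta)}^2+\norm{f'(\theta)}^2\big)\,d\theta
\le4\kappa^{-1/2}\big(\norm v^2+\norm{\pi(Z)v}^2\big).
$$
Thus $\norm{\Pi(E)v}\ll\kappa^{-1/4}\norm v_1$, and likewise for $\Pi(E')w$.
\end{proof}

\subsection*{Perturbing split elements}
\begin{definition}
For $\Om\subset G$ and $D\subset H$ let
$$
S(\Om,D)=\{xtx^{-1}:x\in\Om,\ t\in D\}.
$$
\end{definition}

\begin{lemma}\label{closing}
Let $\Om\subset G$ be compact, $\Om'$ a neighborhood of $\Om$, and $W$ a neighborhood of $1$ in $H$.
There is a neighborhood $U$ of $1$ in $G$ such that
$$
U\,S(\Om,D)\,U\subset S(\Om',DW)
$$
for every set $D\subset\{t\in H:|t_1|\ge2|t_2|\ge4|t_3|\}$.
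\end{lemma}

\begin{proof}
For $u_1,u_2\in G$ we have $u_1xtx^{-1}u_2=z(ut)z^{-1}$ with $z=u_2^{-1}x$ and $u=x^{-1}u_2u_1x$.
As $\Om$ is compact, it suffices to show that for $u\to1$ one can write $ut=yt'y^{-1}$ with $t'\in H$, $y\to1$ and $t't^{-1}\to1$, uniformly in $t$.

The matrix $t/t_1$ ranges in the compact set of all $\diag(1,b,c)$ with $|b|,|c|\le\frac12$, and each of these has $1$ as a simple eigenvalue.
Simple eigenvalues and their eigenvectors depend continuously on the matrix.
Applied to $ut/t_1$, this shows that $ut$ has a real eigenvalue $t_1'\sim t_1$, with a column eigenvector $y_1\to e_1$ and a row eigenvector $\ell_1\to e_1^{\sf T}$, uniformly in $t$.
Applied to $t_3(ut)^{-1}=(t_3t^{-1})u^{-1}$, it gives an eigenvalue $t_3'\sim t_3$ of $ut$ with eigenvectors $y_3\to e_3$ and $\ell_3\to e_3^{\sf T}$.
The line $\ker\ell_1\cap\ker\ell_3$ is stable under $ut$.
It is spanned by a vector $y_2\to e_2$, which we scale so that $y=(y_1,y_2,y_3)$ has determinant $1$.
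Now $t'=y^{-1}uty$ is diagonal, and $t_2'\sim t_2$ because $\det t'=\det t$.
\end{proof}

\section{Lattice points}
\subsection*{The cusp}
We measure how far $g\in G$ lies in the cusp by the left $\Ga_1$-invariant function
$$
m(g)=\#\{\ga\in\Ga_1:\norm{g^{-1}\ga g}\le4\}.
$$

\begin{lemma}\label{cusp}
The space $X$ is the union of an increasing family of Borel sets $X_P$, $P\ge2$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $\int_{X_P}m(g)\,dg\ll(\log P)^2$.
\item If $\norm{g^{-1}\ga g}\le P$ for some $\ga\in\Ga_1$ which has neither $1$ nor $-1$ as an eigenvalue, then $\Ga g\in X_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $G=\Ga_1\Sieg$, see \cite[\S1]{Borel}. Here the Siegel set $\Sieg$ consists of all $g=nak$ with $n$ upper unipotent, $|n_{ij}|\le\frac12$ for $i<j$, $k\in K$, and $a\in A$ such that $a_1/a_2,\,a_2/a_3\ge\sqrt3/2$.
In these coordinates $dg$ is a constant times $(a_3/a_1)^2\,dn\,da\,dk$.
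On $\Sieg$ the element $a^{-1}g=(a^{-1}na)k$ stays in a compact set, so there is $C\ge1$ with
\begin{equation}\label{entries}
|\ga_{ij}|\le C\norm{g^{-1}\ga g}\,a_i/a_j\qquad(g\in\Sieg,\ \ga\in\Ga_1).
\end{equation}
Let $\Sieg_P$ be the part of $\Sieg$ where $a_1/a_2,\,a_2/a_3\le2CP$, and let $X_P$ be the image of $\Ga_1\Sieg_P$ in $X$.

(a) Counting the possible entries by \eqref{entries}, we find on $\Sieg$ that
$$
m(g)\le\prod_{i,j}(1+8Ca_i/a_j)\ll\prod_{i<j}a_i/a_j=(a_1/a_3)^2.
$$
This cancels the Haar density, and $\log(a_1/a_2)$ and $\log(a_2/a_3)$ each run through an interval of length $O(\log P)$.

(b) After translating $g$ and conjugating $\ga$ by an element of $\Ga_1$, we may assume $g\in\Sieg$.
If $\ga_{21}=\ga_{31}=0$, then $\ga_{11}=\pm1$ is an eigenvalue.
So one of these two integers is non-zero, and \eqref{entries} gives $a_1/a_2\le2CP$.
In the same way one of $\ga_{31},\ga_{32}$ is non-zero, which gives $a_2/a_3\le2CP$.
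\end{proof}

\subsection*{The averaged count}
Fix a normal subgroup $\Ga'$ of finite index in $\Ga$, and a union $\CC\subset\Ga$ of cosets of $\Ga'$ which is stable under conjugation by $\Ga$.
Its density is $\delta=|\CC/\Ga'|/[\Ga:\Ga']$.
The main case is $\CC=\Ga'=\Ga$, where $\delta=1$. The general case has the same proof and will serve to discard the cyclic cubic fields.

\begin{definition}
For a Borel set $S\subset G$ let
$$
N_S(g)=\#\{\ga\in\CC:g^{-1}\ga g\in S\},\qquad J(S)=\int_XN_S(g)\,dg.
$$
\end{definition}

\begin{proposition}\label{count}
Fix a neighborhood $U$ of $1$ in $G$.
Let $P\ge2$ and $Q\ge1$, and let $S,S'$ be Borel sets with $USU\subset S'\subset B(P,Q)$.
Then
$$
J(S')\ge\delta\vol(S)-o\big((PQ)^2\big).
$$
If no element of $S$ has an eigenvalue $\pm1$, then also
$$
J(S)\le\delta\vol(S')+o\big((PQ)^2\big).
$$
Both error terms refer to $P\to\infty$ and are uniform in $Q,S,S'$.
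\end{proposition}

\begin{proof}
Shrinking $U$, we assume that $U=U^{-1}$ and $\norm u\le2$ on $U$.
Choose a smooth $\chi\ge0$ of integral $1$ with compact support in $U$.
For $g\in G$ define two functions on $\Ga'\bs G$ by
$$
\psi(y)=\sum_{\ga\in\Ga'}\chi(g^{-1}\ga y),\qquad
\phi(y)=\sum_{\ga\in\CC}\chi(g^{-1}\ga y).
$$
Their integrals are $1$ and $|\CC/\Ga'|$.
If $g^{-1}\ga y$ and $g^{-1}\ga_0y$ both lie in $U$, then $\norm{g^{-1}\ga\ga_0^{-1}g}\le4$.
So at each $y$ at most $m(g)$ terms contribute to these sums or to their derivatives.
Let $\pi$ be right translation on $L^2(\Ga'\bs G)$.
The Cauchy--Schwarz inequality and unfolding give $\norm\psi_1,\norm\phi_1\ll m(g)^{1/2}$.
Applying Lemma \ref{decay} to the orthogonal complement of the constants, we get
\begin{equation}\label{mix}
f(s):=\ip{\pi(s)\psi,\phi}=\delta+O\big(m(g)\,\kappa(s)^{-1/4}\big).
\end{equation}
On the other hand, unfolding $\psi$ yields
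$$
f(s)=\sum_{\ga\in\CC}\int_G\chi(u)\,\chi(g^{-1}\ga g\,us^{-1})\,du,
$$
so that for every Borel set $Y\subset G$,
$$
\int_Yf(s)\,ds=\sum_{\ga\in\CC}\int_G\int_G\chi(u)\chi(v)\,{\bf1}_Y(v^{-1}g^{-1}\ga g\,u)\,du\,dv.
$$
Since $USU\subset S'$, this shows $N_S(g)\le\int_{S'}f$ and $\int_Sf\le N_{S'}(g)$.
By \eqref{mix} and \eqref{ball},
\begin{align*}
N_S(g)&\le\delta\vol(S')+O\big(m(g)(PQ)^{7/4}\big),\\
N_{S'}(g)&\ge\delta\vol(S)-O\big(m(g)(PQ)^{7/4}\big).
\end{align*}
Integrate both inequalities over $X_P$.
By Lemma \ref{cusp} (a) the errors contribute $O((PQ)^{7/4}(\log P)^2)$.
The lower bound follows because $\vol(X_P)\to1$ and $\vol(S)\ll(PQ)^2$.
The upper bound follows because, by Lemma \ref{cusp} (b), $N_S$ vanishes outside $X_P$.
\end{proof}

\section{Prime Geodesic Theorem}
\subsection*{The test sets}
Let $H^+=\{t\in H:|t_1|>|t_2|>|t_3|\}$.
A conjugacy class of $G$ meets $H^+$ at most once.

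\begin{definition}
If $\ga\in\Ga$ is $G$-conjugate to an element $t_\ga\in H^+$, transport the measure \eqref{dt} to its centralizer $G_\ga$ by conjugation and put
$$
R_\ga=\vol(\Ga_\ga\bs G_\ga).
$$
This is the volume attached to the flat through the closed geodesic of $\ga$.
For $D\subset H^+$ let $\La(D)$ be the sum of $R_\ga$ over the $\Ga$-conjugacy classes $[\ga]\subset\CC$ with $t_\ga\in D$.
\end{definition}

For compact $\Om\subset G$ write $|\Om|$ for the measure of its image in $G/H$.

\begin{lemma}\label{unfold}
For a Borel set $D\subset H^+$ and $S=S(\Om,D)$ one has
$$
J(S)=|\Om|\,\La(D),\qquad \vol(S)=|\Om|\int_D\Delta(t)\,dt,
$$
where $\Delta(t)=\prod_{i<j}(t_i-t_j)^2$.
\end{lemma}

\begin{proof}
The map $(xH,t)\mapsto xtx^{-1}$ is injective on $G/H\times H^+$.
A class $[\ga]$ which meets a conjugate of $S$ has $t_\ga\in D$, and it contributes to $J(S)$ the amount
$$
\int_{\Ga_\ga\bs G}{\bf1}_S(g^{-1}\ga g)\,dg=R_\ga\int_{G/H}{\bf1}_S(xt_\ga x^{-1})\,dx=R_\ga\,|\Om|.
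$$
The second identity is Weyl's integration formula \cite[Chapter V]{Knapp}: the Jacobian of the above map is $\prod_{i\ne j}|1-t_i/t_j|=\Delta(t)$.
\end{proof}

\begin{theorem}[Prime Geodesic Theorem]\label{PGT}
Let $\Ga$ have finite index in $\SL_3(\Z)$, and let $\CC$ and $\delta$ be as above, with $\CC$ non-empty.
Fix $\sigma\in M$ and put
$$
D_T=\{t\in\sigma A:1<\al_1(t)\le T_1,\ 1<\al_2(t)\le T_2\}.
$$
If $T_1$ and $T_2$ tend to infinity independently, then
$$
\La(D_T)\ \sim\ \frac\delta{96}\,(T_1T_2)^2.
$$
\end{theorem}

For $\CC=\Ga$ and $\sigma=1$ this is the corrected form of Theorem 4.5 of \cite{DGS}.
The measure on $A$ used there is three times ours, which turns $1/96$ into $1/32$.
A congruence subgroup of $\SL_3(\Q)$ stabilizes a lattice in $\Q^3$, so it is conjugate to one of our groups $\Ga$ and is covered as well.

\begin{proof}
By \eqref{coord}, all $t\in D_T$ satisfy $|t_1|>1>|t_2|>|t_3|$.
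So $D_T\subset H^+$, and no element of $D_T$ has an eigenvalue $\pm1$.
Fix a compact set $\Om\subset G$ with non-empty interior.

We first remove the strip $D'=\{t\in D_T:\al_2(t)\le4\}$ along the wall.
Let $U$ be any compact neighborhood of $1$.
By \eqref{coord} there is a constant $C$ with
$$
U\,S(\Om,D')\,U\subset B(CT_1^{2/3},CT_1^{1/3}).
$$
Take this last set as $S'$ in Proposition \ref{count}.
Together with Lemma \ref{unfold} and \eqref{ball}, the upper bound gives $\La(D')\ll T_1^2=o((T_1T_2)^2)$.

Now let $1<c<3/2$, and for $j=-1,0,1$ define
$$
D_j=\{t\in\sigma A:c^{-j}<\al_1(t)\le c^jT_1,\ \ 4c^{-j}<\al_2(t)\le c^jT_2\}.
$$
Then $D_0=D_T\smallsetminus D'$.
As $|t_1/t_2|=\al_1\al_2^{1/2}$ and $|t_2/t_3|=\al_2^{1/2}$, all three sets lie in $H^+$, and Lemma \ref{closing} applies to $D_{-1}$ and $D_0$.
The quotient
$$
\frac{\Delta(t)}{(\al_1\al_2)^2}=\prod_{i<k}(1-t_k/t_i)^2
$$
is bounded on $H^+$ and tends to $1$ as $\al_1,\al_2\to\infty$.
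So \eqref{dt} gives
\begin{equation}\label{main}
\int_{D_j}\Delta(t)\,dt\ \sim\ \frac1{24}\int_0^{c^jT_1}\!\!\int_0^{c^jT_2}\al_1\al_2\,d\al_2\,d\al_1=\frac{c^{4j}}{96}\,(T_1T_2)^2.
\end{equation}
Choose a compact neighborhood $\Om'$ of $\Om$ with $|\Om'|\le c\,|\Om|$.
Lemma \ref{closing}, with $W=\{a\in A:c^{-1}<\al_1(a),\al_2(a)<c\}$, provides a neighborhood $U$, independent of $T_1,T_2$, such that
$$
U\,S(\Om,D_{-1})\,U\subset S(\Om',D_0),\qquad
U\,S(\Om,D_0)\,U\subset S(\Om',D_1).
$$
By \eqref{coord} these sets lie in $B(P,Q)$ with $P=CT_1^{2/3}T_2^{1/2}$ and $Q=CT_1^{1/3}T_2^{1/2}$, for a new constant $C$. Note that $PQ=C^2T_1T_2$.
Apply the lower bound of Proposition \ref{count} to the first inclusion and the upper bound to the second.
By Lemma \ref{unfold} the result is
\begin{align*}
|\Om'|\,\La(D_0)&\ge\delta\,|\Om|\int_{D_{-1}}\Delta(t)\,dt-o\big((T_1T_2)^2\big),\\
|\Om|\,\La(D_0)&\le\delta\,|\Om'|\int_{D_1}\Delta(t)\,dt+o\big((T_1T_2)^2\big).
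\end{align*}
By \eqref{main}, the lower and upper limits of $\La(D_T)/(T_1T_2)^2$ therefore lie between $c^{-5}\delta/96$ and $c^5\delta/96$.
Let $c\to1$.
\end{proof}

\subsection*{Application to class numbers}
\begin{theorem}\label{classno}
As $T_1,T_2\to\infty$ independently, $\vartheta(T_1,T_2)\sim\frac1{24}(T_1T_2)^2$.
\end{theorem}

\begin{proof}
Take $\Ga=\SL_3(\Z)$ and consider the classes $[\ga]$ with $1<\al_i(t_\ga)\le T_i$ for $i=1,2$, with all four signs $\sigma$ allowed.
By Theorem \ref{PGT},
\begin{equation}\label{all}
\sum_{[\ga]}R_\ga\ \sim\ \frac4{96}(T_1T_2)^2.
\end{equation}
We translate this by the correspondence of Latimer and MacDuffee \cite{LM}.
Such a $\ga$ has no eigenvalue $\pm1$, so $F=\Q[\ga]$ is a totally real cubic field and $\Q^3$ is a line over $F$.
The lattice $\Z^3$ thus defines a class of lattices in $F$ modulo $F^\times$, with multiplier ring $\CO_\ga=F\cap\mathrm M_3(\Z)$.
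Conversely, a unit $\la$ of norm $1$ in a cubic order $\CO$, with $\la\neq1$, acts on every lattice with multiplier ring $\CO$.
The resulting matrices are conjugate in $\GL_3(\Z)=\pm\Ga$ if and only if the lattices differ by a factor in $F^\times$.
Hence exactly $h(\CO)$ classes $[\ga]$ satisfy $(\CO_\ga,\ga)\cong(\CO,\la)$.

As the degree is odd, the units of norm $1$ represent $\CO^\times/\pm1$.
The centralizer $\Ga_\ga$ is the group of these units in $\CO_\ga$, and it is torsion-free.
Since $M$ has four elements, \eqref{dt} gives $R_\ga=R(\CO_\ga)$.
In $\vartheta$ the isomorphism class of a pair $(\CO,\la)$ occurs $|\Aut\CO|$ times, so
$$
\vartheta(T_1,T_2)=\sum_{[\ga]}|\Aut\CO_\ga|\,R_\ga.
$$
Here $|\Aut\CO_\ga|=1$ unless $F$ is cyclic, and in any case $|\Aut\CO_\ga|\le3$.

It remains to show that cyclic fields contribute $o((T_1T_2)^2)$ to \eqref{all}.
As in Sarnak's work on $\SL_2(\Z)$ \cite{Sarnak}, we use congruence conditions on $\ga$.
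If $F$ is cyclic, the characteristic polynomial of $\ga$ has square discriminant, so it has no irreducible quadratic factor modulo any odd prime $p$.
There are $(p^2-p)/2$ monic irreducible quadratics over $\F_p$.
Each gives a conjugacy class in $\SL_3(\F_p)$ with a centralizer of order $p^2-1$, so these classes fill a proportion $p/(2p+2)>1/3$ of the group.
Take $r$ distinct odd primes, let $\Ga'$ be the principal congruence subgroup whose level is their product, and let $\CC$ be the set of all elements of $\Ga$ that avoid these classes modulo each of the primes.
As $\Ga$ maps onto the product of the groups $\SL_3(\F_p)$, we have $\delta\le(2/3)^r$.
By Theorem \ref{PGT}, the cyclic fields contribute at most $((2/3)^r/24+o(1))(T_1T_2)^2$, and $r$ is arbitrary.
\end{proof}

\subsection*{A check on the order of growth}
The following statement is not used above.
It only involves maximal orders and the inequality $h\ge1$, so it contradicts the main term of \cite{DGS} for any notion of class number.

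\begin{proposition}\label{check}
For $T_1=9x^3$ and $T_2=17x^2$, the quotient $\vartheta(T_1,T_2)/(T_1T_2)$ tends to infinity with $x$.
\end{proposition}

\begin{proof}
Let $a\in[x^3,2x^3]$ and $b\in[x^2,2x^2]$ be integers.
Looking at sign changes, one sees that $z^3-az^2+bz-1$ has three real roots, which are asymptotic to $a$, $b/a$ and $1/b$, uniformly as $x\to\infty$.
For large $x$ the polynomial is therefore irreducible, and its root is a unit with $\al_1\sim(a/b)^3$ and $\al_2\sim(b^2/a)^2$, so that $1<\al_i\le T_i$.
This produces $\gg x^5\gg T_1T_2$ terms of $\vartheta$ with $\CO$ maximal.
By the unit theorem, a fixed field accounts for $O((\log x)^2)$ of them.
Only finitely many totally real cubic fields have regulator below a given bound, since by Minkowski's theorem each of them is generated by a unit with bounded conjugates.
So the average of $R(\CO)$ over these terms tends to infinity.
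\end{proof}

\begin{thebibliography}{DGS}

\bibitem[Bh]{Bhargava}
M. Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. {\bf162} (2005), 1031--1063.

\bibitem[Bo]{Borel}
A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[DL1]{DL1}
N.-T. Dang and J. Li, \emph{Equidistribution and counting of periodic flat tori}, arXiv:2202.08323.

\bibitem[DL2]{DL2}
N.-T. Dang and J. Li, \emph{Equidistribution and counting of periodic tori in the space of Weyl chambers}, Comment. Math. Helv. {\bf101} (2026), 47--113.

\bibitem[De]{Deitmar}
A. Deitmar, \emph{A prime geodesic theorem for higher rank spaces}, Geom. Funct. Anal. {\bf14} (2004), 1238--1266.

\bibitem[DGS]{DGS}
A. Deitmar, Y. Gon and P. Spilioti, \emph{A prime Geodesic Theorem for $\SL_3(\Z)$}, arXiv:1711.05361.

\bibitem[DH]{DH}
A. Deitmar and W. Hoffmann, \emph{Asymptotics of class numbers}, Invent. Math. {\bf160} (2005), 647--675.

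\bibitem[DRS]{DRS}
W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. {\bf71} (1993), 143--179.

\bibitem[EM]{EM}
A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. {\bf71} (1993), 181--209.

\bibitem[HT]{HT}
R. Howe and E.-C. Tan, \emph{Non-abelian harmonic analysis}, Springer, New York, 1992.

\bibitem[Kn]{Knapp}
A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem[LM]{LM}
C. G. Latimer and C. C. MacDuffee, \emph{A correspondence between classes of ideals and classes of matrices}, Ann. of Math. {\bf34} (1933), 313--316.

\bibitem[Ma]{Margulis}
G. A. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, Berlin, 2004.

\bibitem[Mo]{Moore}
C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. {\bf88} (1966), 154--178.

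\bibitem[Sa]{Sarnak}
P. Sarnak, \emph{Class numbers of indefinite binary quadratic forms}, J. Number Theory {\bf15} (1982), 229--247.

\end{thebibliography}

\end{document}
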